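# Approximate entropy of networks: sharp limits and the information lost by visibility graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-size behaviour of the two network versions of approximate entropy introduced by West, Lacasa, Severini and Teschendorff. For slide sequences we obtain sharp asymptotics: the proposed binary Shannon entropy is correct for Poisson degrees, but too large by a power of the network size for scale-free degrees. For horizontal visibility graphs we show that approximate entropy converges to an entropy rate $h_V$, which later numerical work identified with the Kolmogorov–Sinai entropy. Our main theorem refutes this identity. For every smooth unimodal map with a quadratic turning point and an ergodic absolutely continuous invariant measure of Lyapunov exponent $\lambda>0$, we prove $0<h_V<\lambda$. This covers every chaotic parameter of the logistic family. For the fully chaotic map, the graph retains between $3/4$ and $7/8$ of the entropy.

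## I. Introduction

An entropy computed from a network is most useful when we know what it converges to. West, Lacasa, Severini and Teschendorff [1] applied the approximate entropy of Pincus [2] to two sequences derived from the degrees.

For static networks they used the *slide*, a binary encoding of the sorted degrees. Modelling its letters as independent, they obtained a binary Shannon entropy, and noted that this overestimates the scale-free case. For growing networks they used the time-ordered degrees of a horizontal visibility graph (HVg) [3], and found numerically that approximate entropy separates periodic, chaotic and random series. They asked how the entropy of the graph relates to that of the series, and what the graph fails to see.

Subsequent work suggested that it misses nothing. The degree sequence determines the graph [4,5], and a Pesin-like identity for its block entropies was proposed in [6]. The strongest statement we know is that of Lacasa and Just [7]. They gave numerical evidence that, throughout the chaotic region of the logistic family, the block entropies of the degrees and of the out-degrees converge to the Lyapunov exponent. The analogous identity for permutation entropy is a theorem of Bandt, Keller and Pompe [8].

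This paper makes three contributions:

1. We replace the binary entropy formula of [1] by sharp asymptotics (Theorem 1).
2. We express the information lost by the HVg as a conditional entropy, and prove that it is strictly positive for chaotic unimodal maps (Theorem 2). The identity proposed in [7] therefore fails at every chaotic parameter.
3. We bound the loss explicitly for the fully chaotic logistic map (Theorem 3).

Section II fixes notation. Section III treats static networks and Section IV treats visibility graphs. Section V lists open problems.

## II. Approximate entropy

Let $X_m$ be the list of blocks of $m$ consecutive terms of a sequence of length $N$. Put

$$\Phi_m(r)=-\frac1{|X_m|}\sum_{x\in X_m}\log\frac{|\{y\in X_m:\|x-y\|_\infty\le r\}|}{|X_m|},\qquad \mathrm{ApEn}(m,r,N)=\Phi_{m+1}(r)-\Phi_m(r),$$

with $\Phi_0=0$. Our sequences are integer valued, and we take $0<r<1$ unless stated otherwise. Then $\Phi_m$ is the Shannon entropy of the empirical distribution of $m$-blocks. Logarithms are natural, and $H(p)=-p\log p-(1-p)\log(1-p)$.

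## III. Approximate entropy of slide sequences: static networks

Given degrees $d_1\ge\dots\ge d_N$, the slide records a $0$ when $d_i=d_{i+1}$, and $d_i-d_{i+1}$ ones otherwise. If there are $S$ distinct degrees, it has $Z=N-S$ zeros, $D=d_1-d_N$ ones, and length $M=Z+D$. The formula of [1] for its approximate entropy is $H(D/M)$. As in [1], we sample the degrees independently.

**Theorem 1.** *Fix $m\ge1$. The following hold in probability as $N\to\infty$.*

*(i) Let $P(k)=k^{-\gamma}/\zeta(\gamma)$ with $\gamma>2$, and put $K=(N/\zeta(\gamma))^{1/\gamma}$. The slide has*

$$\mathrm{ApEn}\sim\Big[\frac{\gamma-1}{\gamma}A_m+\frac{B_m}{\gamma(\gamma-1)}\Big]\frac{K\log N}{N},$$

*where*

$$A_m=\frac{\Gamma(m+1-1/\gamma)}{m!},\qquad B_m=\int_0^\infty(1-\varphi)\varphi^{m-1}dx,\qquad \varphi(x)=(1+x^{-\gamma})e^{-x^{-\gamma}}.$$

*In contrast, $H(D/M)=N^{1/(\gamma-1)-1+o(1)}$.*

*(ii) For Poisson degrees of fixed mean, $\mathrm{ApEn}\sim H(D/M)\sim(\log N)^2/(N\log\log N)$.*

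*Proof.* Write $n_v$ for the number of occurrences of a word $v$ in the slide. Deleting one block changes an empirical entropy by $O(\log M/M)$, so

$$M\,\mathrm{ApEn}=\sum_{|v|=m}(n_{v0}+n_{v1})\,H\!\Big(\frac{n_{v1}}{n_{v0}+n_{v1}}\Big)+O(\log M).$$

The slide has at most $2S$ runs, so nonconstant words $v$ contribute $O(S)$. Let $X$ and $Y$ count the occurrences of $0^m1$ and $1^m0$. Since $nH(X/n)=X\log(n/X)+O(X)$,

$$M\,\mathrm{ApEn}=X\log\frac{Z-O(S)}{X}+Y\log\frac{D-O(S)}{Y}+O(S+\log M).\tag{1}$$

Let $N_j$ be the number of vertices of degree $j$. Up to $O(1)$, $X$ counts the $j$ with $N_j\ge m+1$, and $Y$ counts the $j$ with $N_j\ge2$ and $N_{j+1},\dots,N_{j+m-1}\le1$. We use these counts below.

(i) This is an occupancy problem of the kind studied by Karlin [9]. For $j\sim xK$, the variables $N_j,\dots,N_{j+m-1}$ converge to independent Poisson variables of mean $x^{-\gamma}$. Also $\Pr(N_j\ge1)\le\min\{1,(K/j)^\gamma\}$. Dominated convergence gives $\mathbb ES=O(K)$, $\mathbb EY\sim B_mK$ and

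$$\mathbb EX\sim K\int_0^\infty\Pr\big(\mathrm{Poi}(x^{-\gamma})\ge m+1\big)\,dx=A_mK.$$

Resampling one degree changes $X$ and $Y$ by $O(1)$, and only if the old or the new value has multiplicity at most $m+1$. At most $(m+1)S$ vertices have such a value. By the Efron–Stein inequality both variances are $O(K)$, so $X\sim A_mK$ and $Y\sim B_mK$.

Finally, $D=N^{1/(\gamma-1)+o(1)}$, so $S=o(D)$ and $Z\sim M\sim N$. Substituting in (1) proves (i).

(ii) Put $\Delta=\log N/\log\log N$. Stirling's formula gives $\mathbb EN_j=N^{1-\alpha+o(1)}$ for $j\sim\alpha\Delta$. Hence $D\sim\Delta$, and for fixed $\alpha<1$, with high probability every $j\le\alpha\Delta$ has $N_j\ge m+1$. Thus $X\sim\Delta$, and the other terms in (1) are $O(\log N)$. ∎

## IV. Approximate entropy of growing networks: horizontal visibility graphs

### A. The limit

Let $(x_t)_{t\in\mathbb Z}$ be stationary and ergodic, with almost surely distinct values. Times $i<j$ are adjacent in the HVg if every intermediate value is below both $x_i$ and $x_j$. Define

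$$L(t)=\max\{u<t:x_u>x_t\},\qquad R(t)=\min\{u>t:x_u>x_t\}.$$

Both are finite almost surely. The edges are the pairs $\{t,L(t)\}$ and $\{t,R(t)\}$, each listed once, from its lower endpoint. The degrees $k_t$ therefore have mean $4$. Since $R(t)=\min\{u>t:L(u)<t\}$, the function $L$ determines the graph.

The converse is the infinite version of the reconstruction of Luque and Lacasa [4].

**Lemma 1.** *The sequence $(k_t)$ determines $L$.*

*Proof.* A vertex has degree $2$ exactly when it is a local minimum, and a local minimum is never a value of $L$ or $R$. Delete all such vertices, and for each one lower the degrees of its two neighbours by one. This leaves the degree sequence of the remaining series.

Now repeat. While $t$ survives, each round deletes a vertex strictly between $L(t)$ and $R(t)$, so $t$ is eventually deleted. At that moment its neighbours in the list are $L(t)$ and $R(t)$. ∎

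Let $h_V$ be the entropy rate of $(k_t)$.

**Proposition 1.** *Almost surely, the degree sequence of the HVg of $x_1,\dots,x_N$ satisfies*

$$\lim_{N\to\infty}\mathrm{ApEn}(m,r,N)=H(k_{m+1}\mid k_1,\dots,k_m)<\infty,$$

*and these limits decrease to $h_V$ as $m\to\infty$.*

*Proof.* The degree of $t$ in the finite graph equals $k_t$ unless $L(t)<1$ or $R(t)>N$. For every $K$, there are at most $2K+|\{t\le N:R(t)-L(t)>K\}|$ such times. By the ergodic theorem their number is $o(N)$, and the block frequencies converge to those of $(k_t)$.

The finite graphs have mean degree at most $4$, and entropy is continuous on distributions on $\mathbb N^m$ with bounded mean. This gives the first claim. The second holds for every stationary process with $H(k_0)<\infty$. ∎

A larger tolerance cannot help. Since $\sum_{j<m}\mathrm{ApEn}(j,r,N)=\Phi_m(r)$ is nonincreasing in $r$, the averages of approximate entropy over $m$ are asymptotically at most $h_V$ for every $r$.

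### B. Unimodal maps

Let $f:[0,1]\to[0,1]$ be $C^2$, with $f'>0$ on $[0,c)$, $f'<0$ on $(c,1]$ and $f''(c)<0$, where $0<c<1$. Let $\mu$ be an ergodic absolutely continuous invariant probability measure with $\lambda=\int\log|f'|\,d\mu>0$. Let $(x_t)$ be the stationary process with marginal $\mu$ and $x_{t+1}=f(x_t)$. Its values are almost surely distinct, because $\mu$ is ergodic and has no atoms. Write $\sigma_t=\operatorname{sign}(x_t-c)$.

**Theorem 2.** *The Kolmogorov–Sinai entropy $h_\mu(f)=\lambda$ satisfies*

$$\lambda-h_V=H(\sigma_0\mid x_1,L),\qquad\text{and}\qquad 0<h_V<\lambda .\tag{2}$$

**Corollary.** *Suppose $f(x)=\beta x(1-x)$ has Lyapunov exponent $\lambda>0$ at Lebesgue almost every point. Then the entropy rates of the degrees and of the out-degrees of its HVg are strictly smaller than $\lambda$.*

Indeed, such a map has an absolutely continuous invariant probability measure of positive entropy [10], which is ergodic [11]. The out-degrees are functions of $L$, so their entropy rate is at most $h_V$.

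The idea of the proof is as follows. Two points near $c$ with the same image have the same future, and can be given exponentially close pasts. We show that, with positive probability, none of the infinitely many comparisons recorded by the graph separates the two orbits.

**Inducing.** We use the following theorem of Dobbs [12], proved earlier by Bruin [13] for negative Schwarzian derivative. Under our hypotheses $h_\mu(f)=\lambda$, and $\mu$ is generated by a full expanding induced Markov map with integrable return time. Explicitly:

- There is an open interval $J$, covered up to a null set by disjoint open subintervals $J_i$.
- The map $F=f^{\tau_i}:J_i\to J$ is a diffeomorphism with $|F'|\ge\Lambda>1$, and the iterates of $F$ have uniformly bounded distortion.
- $F$ preserves an ergodic probability measure $\rho$ whose density is bounded above and below. With $\tau=\tau_i$ on $J_i$, we have $\bar\tau=\int\tau\,d\rho<\infty$ and

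$$\mu=\bar\tau^{-1}\sum_{j\ge0}f^j_*\big(\rho|_{\{\tau>j\}}\big).\tag{3}$$

We call the piece of $f$-orbit corresponding to one step of $F$ an *excursion*. By (3), an excursion started from $\rho$ visits a set $B$ with probability at most $\bar\tau\mu(B)$.

The natural extension of $F$ consists of pairs $(w,z)$, where $z\in J$ and $w=(w_1,w_2,\dots)$ lists the branches followed backwards. Let $\nu$ be the law of $w$. By bounded distortion, the law of $(w,z)$ is equivalent to $\nu\times\mathrm{Leb}$.

The map $f^{\tau_1\tau_2}$ sends both a subinterval of $J_1$ and a subinterval of $J_2$ onto $J$, so it is not injective on $J$. Hence there is a least $q\ge0$ with $c\in f^q(J)$, and $f^q|_J$ is a diffeomorphism. In particular $\mu$ charges every neighbourhood of $c$. It follows that $c$ is not periodic, since it would then be attracting and $\mu$ would be atomic.

Put $v=f(c)$ and $T_\delta=(v-\delta,v]$. Fix a compact interval $U=f^{-1}[v-\eta_0,v]\subset f^q(J)$ with $\eta_0>0$. For $y\in U$, let $\bar y\in U$ be the other point with the same image.

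Given $w$ and $y\in U$, follow $z=(f^q|_J)^{-1}(y)$ backwards along $w$. Index the resulting $f$-orbit $x_t(w,y)$ so that $x_0=y$. By (3) and stationarity,

> $(*)$ every almost sure property of $(x_t)$ holds for $\nu\times\mathrm{Leb}$-almost every $(w,y)$.

For $t\le0$, let $I_t=x_t(w,U)$. For $t<0$ this interval avoids $c$, so $\sigma_t$ depends only on $w$.

The itinerary $(\sigma_t)_{t\ge0}$ determines $x_0$ almost surely. Indeed, the points with a given itinerary form an interval, and only countably many of these intervals are nondegenerate. If one had positive measure, some iterate of $f$ would map it monotonically into itself. Its recurrent points would then be periodic, which is impossible. So $(\sigma_t)$ has entropy rate $\lambda$.

**Lemma 2.** *For small $\delta$,*

$$\rho\{z: f^{q+1}(F^jz)\notin T_\delta\text{ for all }0\le j<\lceil1/\delta\rceil\}\le\exp(-\delta^{-1/3}).$$

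*Proof.* The set $J\cap f^{-q-1}T_\delta$ contains an interval of length at least $a\sqrt\delta$, for a constant $a>0$. Choose $\ell=O(\log(1/\delta))$ so that all cylinders of $F$ of depth $\ell$ are shorter than $a\sqrt\delta/4$. Those contained in the interval have total length at least $a\sqrt\delta/2$.

By bounded distortion, given the first $j\ell$ branches, $F^{j\ell}z$ lies in one of these cylinders with probability at least $a'\sqrt\delta$, for a constant $a'>0$. The measure in question is thus at most $(1-a'\sqrt\delta)^{\lfloor1/(\ell\delta)\rfloor}$. ∎

Put $\varepsilon=\frac15\min\{\lambda,\bar\tau^{-1}\log\Lambda\}$ and $\delta_n=e^{-\varepsilon n}$.

**Lemma 3.** *For $\nu$-almost every $w$ there is $n_0$ such that, for all $n\ge n_0$:*

*(a) $\mu(I_{-n})\le\delta_n^4$;*

*(b) $I_{-n}\cap T_{\delta_n}=\emptyset$;*

*(c) $I_t\subset T_{\delta_n}$ for some $t$ with $-\delta_n^{-2}\le t<-n$;*

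*(d) $I_{-n}\cap I_{-n-p}=\emptyset$ for $1\le p\le\delta_n^{-2}$.*

*Proof.* If time $-n$ lies in the $j$th excursion before $z$, then $|I_{-n}|\le(\max|f'|)^{\tau_{w_j}}\Lambda^{-j}$. The ergodic theorem gives $j\sim n/\bar\tau$ and $\tau_{w_j}=o(j)$. Therefore

$$|I_{-n}|\le\delta_n^4\quad\text{for large }n.\tag{4}$$

(a) The interval $I_{-n}$ lies in the itinerary cylinder of the word $\sigma_{-n}\cdots\sigma_{-1}$. By $(*)$ and the Shannon–McMillan–Breiman theorem for the reversed itinerary, this cylinder has measure $e^{-(\lambda+o(1))n}$.

(b) The function $v-f(x)$ is comparable to $|f'(x)|^2$, so $\log(v-x_0)$ is integrable. By the Borel–Cantelli lemma, $v-x_{-n}\ge2\delta_n$ for large $n$, almost surely. Now use $(*)$ and (4).

(c) Apply Lemma 2 with $\delta=\delta_n/2$, and put $Q=\lceil1/\delta\rceil$. By stationarity and Borel–Cantelli, for large $n$ one of the excursions numbered $n+2,\dots,n+1+Q$ before $z$ starts at a point that $f^{q+1}$ maps into $T_{\delta_n/2}$. This gives a time $t<-n$ with $x_t\in T_{\delta_n/2}$. By the ergodic theorem, $|t|\le q+2\bar\tau(n+1+Q)\le\delta_n^{-2}$ for large $n$. Then (4) gives $I_t\subset T_{\delta_n}$.

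(d) A common point of the two intervals would force $\sigma_{-n}\cdots\sigma_{-1}=\sigma_{-n-p}\cdots\sigma_{-1-p}$. The Ornstein–Weiss theorem [14] states that, for an ergodic process on a finite alphabet with entropy rate $h$, the initial $n$-block almost surely first recurs after a shift $e^{(h+o(1))n}$. Applied to the reversed itinerary, it gives $p\ge e^{(\lambda-o(1))n}>\delta_n^{-2}$. ∎

**Lemma 4.** *For $\nu$-almost every $w$, there is a set of $y<c$ of positive Lebesgue measure for which the orbits $x(w,y)$ and $x(w,\bar y)$ have the same function $L$.*

*Proof.* Fix $w$ as in Lemma 3. Take $y$ in the interval $U_\eta=f^{-1}(T_\eta)$, with $\eta$ small. We compare the two values of $L(s)$ in three ranges of $s$.

*Remote past: $s=-n$ with $n\ge n_0$.* By (b) and (c), $L(s)\ge-\delta_n^{-2}$ for every $y\in U$. By (d), the sign of $x_t-x_s$ is independent of $y$ for $-\delta_n^{-2}\le t<s$. So $L(s)$ is independent of $y$.

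*Recent past: $-n_0<s\le0$.* Since $c$ is not periodic, the points $x_t(w,c)$ with $t\le1$ are distinct. In particular $x_s(w,c)<v$, and by (c), $L(s)$ is finite at $y=c$. It is determined by finitely many strict inequalities, which persist near $c$. For small $\eta$, therefore, $L(s)$ is constant on $U_\eta$, and also

$$x_s(w,U_\eta)\cap T_\eta=\emptyset\qquad(-n_0<s\le0).\tag{5}$$

*Future: $s\ge1$.* The two orbits agree at all positive times. If their values of $L(s)$ differ, then $x_s$ is the largest of $x_1,\dots,x_s$, and it lies between $x_{-n}(w,y)$ and $x_{-n}(w,\bar y)$ for some $n\ge0$.

Since $x_s\ge x_1$, we have $x_s\in T_\eta$. Then (5) forces $n\ge n_0$, and (b) forces $\delta_n<\eta$. By (b) again, none of $x_1,\dots,x_s$ lies in $T_{\delta_n}$. Thus $y$ belongs to

$$E_n=\{y\in U:\ x_1,x_2,\dots\text{ visits }I_{-n}\text{ before it visits }T_{\delta_n}\}.$$

By Lemma 2, outside a set of $\rho$-measure $\exp(-\delta_n^{-1/3})$, this sequence visits $T_{\delta_n}$ within the first $\lceil1/\delta_n\rceil+q+1$ excursions of $z$. By (a), each excursion visits $I_{-n}$ with probability at most $\bar\tau\delta_n^4$. Hence $\mathrm{Leb}(E_n)=O(\delta_n^3)$.

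Summing over the $n$ with $\delta_n<\eta$, the exceptional $y\in U_\eta$ have measure $O(\eta^3)$. The set $U_\eta\cap\{y<c\}$ has measure of order $\sqrt\eta$, which is larger for small $\eta$. ∎

*Proof of Theorem 2.* Pinsker's formula [15] states that, for jointly stationary processes with finite one-letter entropies,

$$h(\sigma,k)=h(k)+H\big(\sigma_0\mid(\sigma_t)_{t\ge1},(k_t)_{t\in\mathbb Z}\big).$$

Here $h(\sigma,k)=\lambda$, because the itinerary determines the orbit. The symbols $(\sigma_t)_{t\ge1}$ carry the same information as $x_1$, and $(k_t)$ the same information as $L$, by Lemma 1. This proves the identity in (2).

Suppose $h_V=\lambda$. Then $\sigma_0=\Psi(x_1,L)$ almost surely, for some measurable $\Psi$. The map $y\mapsto\bar y$ is a diffeomorphism away from $c$. So by $(*)$, for almost every $(w,y)$ this relation holds for both $x(w,y)$ and $x(w,\bar y)$. By Lemma 4 and Fubini's theorem, on a set of positive measure these orbits share $x_1$ and $L$ but have opposite $\sigma_0$. This contradiction gives $h_V<\lambda$.

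Finally, Ledrappier [16] proved that the natural extension of $(f,\mu)$ is Bernoulli up to a finite period, so its zero-entropy factors are finite. If $h_V=0$, then $t-L(t)$ is bounded by some $K$. The stationary sequence $\max(x_{t-K},\dots,x_{t-1})$ is then nonincreasing, hence constant. This is impossible for distinct values. ∎

Chaos alone does not cause the loss. For $x\mapsto2x \bmod 1$, we have $L(t+1)=t$ exactly when $x_t>1/2$. The graph then determines the itinerary, and $h_V=\log2$.

### C. The fully chaotic logistic map

**Theorem 3.** *For $f(x)=4x(1-x)$, where $\lambda=\log2$,*

$$\tfrac34\log2<h_V<\tfrac78\log2 .$$

*Proof.* The increasing change of variable $x=\sin^2(\pi u/2)$ preserves the graph. It turns $f$ into the tent map $u\mapsto1-|2u-1|$ with Lebesgue measure.

Call a value $u>2/3$ a *peak*. Peaks have frequency $1/3$, and $t$ is a peak time exactly when $L(t+1)=t$. Write the successive peaks as $1-e_j$. After peak $j$ comes the increasing run $2e_j,4e_j,\dots,2^{a_j}e_j$, which ends in $(1/3,2/3)$ and is followed by the next peak. Thus

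$$2^{a_j}e_j=\tfrac12+\tfrac12\,b_je_{j+1},\qquad b_j=\pm1.\tag{6}$$

The return map to the peaks has full linear branches indexed by $(a,b)$. So the *levels* $a_j$ and the signs $b_j$ are all independent, with $\Pr(a_j=l)=2^{-l}$ for $l\ge1$ and $b_j$ uniform. A level has entropy $2\log2$.

A peak of greater level is higher. The levels can be read from $L$, since they are fixed by the gaps between peak times. By Abramov's formula, the entropy of $L$ per peak is $3h_V$.

*Upper bound.* A *cluster* is a maximal set of peaks of equal level with no peak of greater level between them. At a time that is not a peak, $L$ points to the preceding peak. At a peak, it points to the nearest earlier higher member of its cluster if there is one, and otherwise to the nearest earlier peak of greater level.

Hence $L$ is determined by the levels together with the pattern of these pointers inside each cluster. A cluster of size $n$ has at most $C_n=\binom{2n}{n}/(n+1)$ patterns, one for each Cartesian tree (see [5] for the corresponding count of HVgs).

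Among peaks of level at least $l$, each has level exactly $l$ with probability $1/2$. So a given peak is the first of a cluster of size $n$ with probability $2^{-n-1}$. Therefore

$$3h_V\le2\log2+\sum_{n\ge1}2^{-n-1}\log C_n .$$

The values $C_1,\dots,C_5=1,2,5,14,42$ and the bound $C_{n+1}<4C_n$ give

$$\sum_{n\ge1}2^{-n}\log_2C_n<0.947+\frac{\log_242+4}{32}<\frac54 .$$

Hence $3h_V<\frac{21}8\log2$.

*Lower bound.* Pinsker's formula for the return map gives

$$3\log2-3h_V=H\big(b_0\mid(a_i,b_i)_{i\ge1},L\big).$$

Let $E$ be the event that peak $0$ has a next member $j$ in its cluster and that $e_1>e_{j+1}$. This event is determined by the conditioning variables. On $E$, equation (6) gives $\operatorname{sign}(e_0-e_j)=b_0$. The function $L$ reveals this sign, because all values between the two peaks are lower than both. Hence $3h_V\ge(2+\Pr E)\log2$.

The probability that $a_1=l$ and that $j$ exists is $4^{-l}+\frac124^{-l}$, the two terms coming from $a_0=l$ and $a_0>l$. Given this, $e_1>e_{j+1}$ holds if $a_{j+1}>l$. It also holds if $a_{j+1}=l$, $b_1=1$ and $b_{j+1}=-1$. These two cases have total probability $\frac542^{-l}$. Therefore

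$$\Pr E\ge\frac{15}8\sum_{l\ge1}8^{-l}=\frac{15}{56}>\frac14 ,$$

and $3h_V>\frac94\log2$. ∎

Thus $0.519<h_V<0.607$, whereas $\lambda=0.693\ldots$. The block entropies computed in [7] are upper bounds for $h_V$. For large enough blocks, their exact values fall below the Lyapunov exponent.

## V. Conclusions

For a scale-free network, slide entropy is governed by the number of distinct degrees, of order $N^{1/\gamma}$, rather than by the largest degree. For a chaotic unimodal map, the HVg retains a positive part of the entropy but never all of it. Formula (2) identifies what is lost: the side of the turning point on which the orbit fell, given its future and the whole graph. For this class of maps, that answers the question raised in [1].

Two problems remain open.

- Our bound on the loss is explicit only for the fully chaotic map. What is the exact value of $h_V$ there, and is $h_V/\lambda$ bounded away from $1$ over the logistic family?
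- Lemma 4 uses the fact that the turning point maps to the largest value of the series. Does strict loss persist for all multimodal maps, and for scalar observations of the Hénon map?
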